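\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\MIS}{MIS}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\allowdisplaybreaks

\title{On maximal solution-free sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear equation $\LL$, let $f_{\max}(n,\LL)$ count the maximal subsets of $[n]$ with no solution to $\LL$. When $\LL$ is $px+qy=rz$ with $p\geq q\geq r$, Hancock and Treglown proved that $f_{\max}(n,\LL)\leq 2^{Crn/q+o(n)}$ for a constant $C$ depending only on $p/q$. We find the best possible such constant for every ratio $p/q>1$. We determine the exact exponent for $px+qy=z$ when $q$ divides $p$ and $q<p<q^2$, and for $qx+qy=rz$ when $q>r\geq 2$ are coprime. The latter answers a question of Hancock and Treglown. We also settle a second problem of theirs, by showing that every non-translation-invariant equation in three or more variables has exponentially fewer maximal solution-free sets than solution-free sets.
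\end{abstract}
\maketitle
\begin{center}MSC2020: 11B75, 05C69.\end{center}

\section{Introduction}
This paper is concerned with counting the subsets of $[n]:=\{1,\dots,n\}$ that are maximal subject to containing no solution to a given linear equation. Let $\LL$ be the equation
\[c_1x_1+\dots+c_kx_k=c_0,\]
where $c_0,\dots,c_k$ are fixed integers and $c_1,\dots,c_k$ are non-zero. It is \emph{translation-invariant} if $c_1+\dots+c_k=c_0=0$. \emph{Throughout the paper, $k\geq3$ and $\LL$ is not translation-invariant.} We call $A\subseteq[n]$ \emph{$\LL$-free} if no solution to $\LL$ has all its coordinates in $A$; the coordinates need not be distinct. Let $f(n,\LL)$ be the number of $\LL$-free subsets of $[n]$, let $f_{\max}(n,\LL)$ be the number of these that are maximal under inclusion, and let $\mu_\LL(n)$ be the size of the largest. Finally, let $\mu^*_\LL(n)$ be the number of elements of $[n]$ that occur in no solution in $[n]$.

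For homogeneous equations, Green~\cite{G} proved that $f(n,\LL)=2^{\mu_\LL(n)+o(n)}$. The study of $f_{\max}(n,\LL)$ began with Cameron and Erd\H{o}s~\cite{CE}, who asked whether it is much smaller than $f(n,\LL)$ for the equation $x+y=z$. \L uczak and Schoen~\cite{LS} showed that it is exponentially smaller. Following work of Wolfovitz~\cite{W}, Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST,BLST2} proved that in this case $f_{\max}(n,\LL)$ has order $2^{n/4}$.

\subsection{The equation $px+qy=rz$}
Let $p\geq q\geq r$ be positive integers with $\gcd(p,q,r)=1$. We always write
\[t:=\gcd(p,q),\qquad a:=p/t,\qquad b:=q/t.\]
Hancock and Treglown~\cite[Theorem 3]{HT2} proved that if $\LL$ is $px+qy=rz$, then
\begin{equation}\label{old}
f_{\max}(n,\LL)\leq 2^{Crn/q+o(n)},\qquad\text{where } C:=1-\frac{a^2+(a-1)(b-1)}{a^2(a+b)}.
\end{equation}
The constant $C$ depends only on the ratio $p/q$. They showed that the exponent in (\ref{old}) is correct when $p=q\geq2$ and $r=1$, so $C$ is optimal for the ratio $1$. Our first two results give the optimal constant for all other ratios.

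\begin{thm}\label{upper}
Let $\LL$ be $px+qy=rz$, where $p>q\geq r\geq 1$ and $\gcd(p,q,r)=1$. Then
\[f_{\max}(n,\LL)\leq 2^{Drn/q+o(n)},\qquad\text{where }
D:=\begin{cases}1-\dfrac1a&\text{if } q\nmid p,\\[3mm]
1-\dfrac1a+\dfrac{\log_2(3/2)}{a(a+1)}&\text{if } q\mid p.\end{cases}\]
\end{thm}

\begin{thm}\label{lower}
Let $\LL$ be $px+qy=z$, where $p>q\geq2$, and let $D$ be as in Theorem~\ref{upper}.
\begin{enumerate}[(i)]
\item If $q\mid p$ and $p<q^2$, then $f_{\max}(n,\LL)=2^{Dn/q+o(n)}$.
\item In all cases, $f_{\max}(n,\LL)\geq 2^{(D-1/q)n/q-O(1)}$.
\end{enumerate}
\end{thm}

We always have $D<C$: the difference is $(a+b-1)/(a^2(a+b))$ if $q\nmid p$, and $\log_2(4/3)/(a(a+1))$ if $q\mid p$. Letting $q\to\infty$ with $p/q$ fixed in Theorem~\ref{lower}(ii) shows that $D$ cannot be lowered for any value of $p/q$. As an example of (i), the equation $6x+3y=z$ has $12^{n/18+o(n)}$ maximal solution-free sets.

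For $p=q$ and $r\geq2$, Hancock and Treglown gave a construction and asked whether it has the correct exponent~\cite[Proposition 17 and Question 18]{HT2}. We show that it does.

\begin{thm}\label{equal}
Let $\LL$ be $qx+qy=rz$, where $q>r\geq2$ and $\gcd(q,r)=1$. Then
\[f_{\max}(n,\LL)=2^{r(q-1)n/(2q^2)+o(n)}.\]
\end{thm}

Theorems~\ref{upper} and~\ref{equal} thus lower the exponent in (\ref{old}) for every triple $(p,q,r)$ except those of the form $(q,q,1)$, for which the true exponent was already known~\cite{BLST,HT2}.

\subsection{General linear equations}
In~\cite{HT1}, Hancock and Treglown proved that $f_{\max}(n,\LL)\leq3^{(\mu_\LL(n)-\mu^*_\LL(n))/3+o(n)}$ for homogeneous equations in three variables. They replaced $3^{1/3}$ by $2^{1/2}$ for the equations $px+qy=z$ with $q\mid p$ and $p\leq q^2-q$. For more variables, they left open whether $f_{\max}(n,\LL)$ is always significantly smaller than $f(n,\LL)$; see~\cite[Section 5]{HT2}.

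We extend both bounds to any number of variables. Call $\LL$ \emph{resonant} if some product of three of $c_1,\dots,c_k$, with repetition allowed, is the negative of another such product.

\begin{thm}\label{general}
Let $\LL$ be a non-translation-invariant linear equation in $k\geq3$ variables.
\begin{enumerate}[(i)]
\item We have $f_{\max}(n,\LL)\leq3^{(\mu_\LL(n)-\mu^*_\LL(n))/3+o(n)}$.
\item If $\LL$ is not resonant, then $f_{\max}(n,\LL)\leq2^{(\mu_\LL(n)-\mu^*_\LL(n))/2+o(n)}$.
\end{enumerate}
\end{thm}

Since $f(n,\LL)\geq2^{\mu_\LL(n)}$ and $\mu_\LL(n)=\Omega(n)$ (see~\cite{R}), part (i) gives $f_{\max}(n,\LL)\leq f(n,\LL)^{0.53}$ for large $n$. This settles the problem above. We will deduce Theorem~\ref{equal} from (ii), which is therefore sharp. The next result shows that (i) is sharp too, and that (ii) can fail for resonant equations.

\begin{prop}\label{sharp}
If $\LL$ is $2x+3y=3z$, then $\mu_\LL(n)=2n/3+O(1)$ and $f_{\max}(n,\LL)=3^{2n/9+o(n)}$.
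\end{prop}

Section~\ref{tools} contains our tools. Theorems~\ref{upper} and~\ref{lower} are proved in Section~\ref{three}. In Section~\ref{gen} we prove the remaining results, and we find the exact exponent for a family of equations with arbitrarily many variables. Constants implicit in $O(\cdot)$ depend only on $\LL$ unless a subscript says otherwise.

\section{Containers, link graphs and the main lemmas}\label{tools}

\subsection{Regularity and container lemmas}
Our first lemma is a variant of the arithmetic regularity and counting lemmas of Green~\cite{G}. Its proof uses the standard splitting of a function into structured, small and uniform parts (see~\cite{GT}). We give the details because we need conclusions about every individual tuple, rather than about most tuples. Informally, $R(X)$ is the region where $X$ has positive local density, and $H(X)$ is the part of $X$ where this density exceeds $1/2$.

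\begin{lemma}\label{reg}
Given $\LL$ and $\eps>0$, there is $\delta>0$ such that the following holds for large $n$. To each $X\subseteq[n]$ one can assign sets $R(X)\subseteq[n]$ and $H(X)\subseteq X$ with these properties.
\begin{enumerate}[(i)]
\item If $J\subseteq[k]$, $|J|\geq3$ and $w_j\in R(X)$ for $j\in J$, then there are $v_j\in X$ with $\sum_{j\in J}c_jv_j=\sum_{j\in J}c_jw_j$.
\item If $i,j\in[k]$ and $w,w'\in H(X)$, then at least $\delta n$ pairs $(v,v')\in X^2$ satisfy $c_iv+c_jv'=c_iw+c_jw'$.
\item $2|X|-|H(X)|\leq|R(X)|+\eps n$.
\item $|X\setminus R(X)|\leq\eps n$, and $R(X)$ takes at most $2^{\eps n}$ values as $X$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma>0$ small in terms of $\eps$ and $\LL$, and then $\eta>0$ small in terms of $\gamma$ and $\LL$. Let $\Lambda:=\sum_{i=1}^k|c_i|$, take a prime $P$ with $\Lambda n<P\leq2\Lambda n$, and regard $[n]$ as a subset of $\ZZ_P$. It is enough to verify the equations in (i) and (ii) modulo $P$. Let $f$ be the indicator function of $X$, and write $\widehat f(\xi):=\EE_{w\in\ZZ_P}f(w)e^{-2\pi \mathrm{i}\xi w/P}$.

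\smallskip\noindent\emph{The decomposition.} Set $\rho_0:=1$ and define
\[Q_l:=\lceil2\pi\Lambda/(\eta\rho_l)\rceil,\qquad\kappa_l:=Q_l^{-1-\rho_l^{-2}},\qquad\rho_{l+1}:=\eta\kappa_l,\qquad\Gamma_l:=\{\xi:|\widehat f(\xi)|\geq\rho_l\}.\]
The sets $\Gamma_l$ are increasing. By Parseval's identity, $|\Gamma_l|\leq\rho_l^{-2}$ and $\sum_{\xi\in\Gamma_l}|\widehat f(\xi)|\leq1/\rho_l$, and we can fix $l\leq\eta^{-2}$ with $\sum_{\xi\in\Gamma_{l+1}\setminus\Gamma_l}|\widehat f(\xi)|^2\leq\eta^2$. Write $f=d+g+u$, where $d$, $g$ and $u$ are the parts of the Fourier expansion of $f$ over $\Gamma_l$, over $\Gamma_{l+1}\setminus\Gamma_l$ and over the remaining frequencies. These functions are real, $\EE g^2\leq\eta^2$, and $|\widehat u|\leq\eta\kappa_l$ everywhere. Let
\[V:=\{h\in\ZZ_P:\|\xi h/P\|\leq1/Q_l\text{ for all }\xi\in\Gamma_l\cup\{1\}\},\]
where $\|\cdot\|$ is the distance to the nearest integer. Then $V=-V$, and $|V|\geq\kappa_lP$ by the pigeonhole principle.

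Let $h,h_1,\dots,h_k$ be independent and uniform on $V$. For non-empty $J\subseteq[k]$ put $h_J:=\sum_{j\in J}c_jh_j$. By the choice of $Q_l$, for every $w$ and every outcome,
\begin{equation}\label{inv}
|d(w\pm h_J)-d(w)|\leq\eta.
\end{equation}
Parseval's identity shows that the function $w\mapsto\EE\,u(w+c_ih)$ has mean square at most $(\eta\kappa_l)^2P/|V|\leq\eta^2$. The function $w\mapsto\EE|g(w+h_J)|$ has mean at most $\eta$. Call $w$ \emph{bad} if, for some $i$ or $J$, one of these functions exceeds $\sqrt\eta$ in absolute value at $w$, and \emph{good} otherwise. There are $O(\sqrt\eta\,n)$ bad elements. Writing $f_i(w):=\EE f(w+c_ih)$, we have
\begin{equation}\label{loc}
|f_i(w)-d(w)|\leq3\sqrt\eta\qquad\text{for all good $w$ and all $i\in[k]$.}
\end{equation}
Round the Fourier coefficients of $d$ to the nearest points of $\frac1n\ZZ[\mathrm{i}]$, and let $d'$ be the real part of the resulting function. Then $|d'-d|\leq\eta$ for large $n$. Define
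\[R(X):=\{w\in[n]\text{ good}:d'(w)\geq\gamma\},\qquad H(X):=\{w\in X\text{ good}:d(w)\geq\tfrac12+\gamma\}.\]

\smallskip\noindent\emph{Proof of (i).} Fix $i\in J$ and let $J':=J\setminus\{i\}$. Put $v_j:=w_j+c_ih_j$ for $j\in J'$, and $v_i:=w_i-h_{J'}$. These satisfy the required equation, so it suffices to show that $\EE\prod_{j\in J}f(v_j)>0$. Expand $f(v_i)$ as $d(v_i)+g(v_i)+u(v_i)$. By (\ref{inv}), (\ref{loc}) and independence, the first term contributes at least $(\gamma/2)\prod_{j\in J'}f_i(w_j)\geq(\gamma/2)^k$. The second contributes at most $\sqrt\eta$ in absolute value, since $w_i$ is good.

For the third, take distinct $j,j'\in J'$ and condition on all variables other than $h_j,h_{j'}$. The conditional expectation has the form
\[|V|^{-2}\sum_{y,y'\in\ZZ_P}\psi(y)\psi'(y')u(w-c_jy-c_{j'}y'),\]
where $\psi,\psi'$ are supported on $V$ and take values in $[0,1]$. By Fourier expansion, the Cauchy--Schwarz inequality and Parseval's identity, its absolute value is at most
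\[(P/|V|)^2\sum_\xi|\widehat u(\xi)|\,|\widehat\psi(c_j\xi)|\,|\widehat{\psi'}(c_{j'}\xi)|\leq\eta\kappa_lP/|V|\leq\eta.\]
As $(\gamma/2)^k>\sqrt\eta+\eta$, this proves (i).

\smallskip\noindent\emph{Proof of (ii).} By (\ref{loc}), $f_j(w)+f_i(w')\geq1+\gamma$. So for at least $\gamma|V|$ elements $y\in V$, both $w+c_jy$ and $w'-c_iy$ lie in $X$. We may take $\delta:=\gamma\min_{l\leq\eta^{-2}}\kappa_l$.

\smallskip\noindent\emph{Proof of (iii).} Let $\phi(x)$ equal $2$ for $x\leq1/2$, equal $1/x$ for $1/2\leq x\leq1$, and equal $1$ for $x\geq1$. This function is $4$-Lipschitz, so (\ref{inv}) gives
\[\sum_{w\in X}\phi(d(w))=\sum_{w\in\ZZ_P}\EE\big[f(w+c_1h)\phi(d(w+c_1h))\big]\leq\sum_{w\in\ZZ_P}f_1(w)\phi(d(w))+4\eta P.\]
Since the frequency $1$ appears in the definition of $V$, the function $f_1$ is non-zero at only $O(\eta n)$ points outside $[n]$. These points and the bad points contribute $O(\sqrt\eta\,n)$ to the last sum. By (\ref{loc}) and the bound $f_1\leq1$, each $w\in R(X)$ contributes at most $1+6\sqrt\eta$, and every other good $w\in[n]$ contributes at most $4\gamma$. Hence $\sum_{w\in X}\phi(d(w))\leq|R(X)|+O(\gamma n)$. On the other hand, $\phi\geq1$ everywhere, and $\phi(d(w))\geq2-4\gamma$ for all good $w\in X\setminus H(X)$. So the same sum is at least $2|X|-|H(X)|-O(\gamma n)$.

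\smallskip\noindent\emph{Proof of (iv).} Averaging over translates in the same way, we obtain
\[|\{w\in X:d'(w)<\gamma\}|\leq\sum_{w:\,d(w)<\gamma+2\eta}f_1(w)=O(\gamma n).\]
Thus $|X\setminus R(X)|\leq\eps n$. Finally, $R(X)$ is determined by $d'$, for which there are $n^{O_\eta(1)}$ choices, and by the set of $O(\sqrt\eta\,n)$ bad elements. This leaves at most $2^{\eps n}$ possibilities.
\end{proof}

Call a pair $(S,B)$ of disjoint subsets of $[n]$ \emph{admissible} if $S$ is $\LL$-free and every solution $(x_1,\dots,x_k)$ in $S\cup B$ has $x_i\in B$ for at most two indices $i$. In particular $B$ is then $\LL$-free. For $k=3$, admissibility just says that both sets are $\LL$-free, and for homogeneous equations the next lemma follows from Green's container and removal lemmas~\cite{G}. For larger $k$, it allows us to use graphs in place of the link hypergraphs of~\cite{HT2}.

\begin{lemma}\label{cont}
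There is a family of $2^{o(n)}$ admissible pairs $(S,B)$, each with $|S|=o(n)$, such that every $\LL$-free set $A\subseteq[n]$ satisfies $S\subseteq A\subseteq S\cup B$ for some pair in the family.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{reg}, and to each $\LL$-free set $A$ assign $B:=R(A)$ and $S:=A\setminus B$. If a solution in $S\cup B$ had three or more coordinates in $B$, then Lemma~\ref{reg}(i) would let us replace all of these by elements of $A$. This would give a solution in $A$, so $(S,B)$ is admissible. By Lemma~\ref{reg}(iv), $|S|\leq\eps n$ and there are at most $2^{\eps n}\sum_{j\leq\eps n}\binom nj$ pairs. Now let $\eps$ tend to $0$ sufficiently slowly.
\end{proof}

\subsection{Link graphs}
We use link graphs as in~\cite{W,BLST,HT1,HT2}. Let $(S,B)$ be admissible. The \emph{link graph} $L_S[B]$ has vertex set $B$. Every solution in $S\cup B$ uses either two distinct elements of $B$, which we join by an edge, or just one, at which we place a loop. Independent sets may not contain looped vertices. Thus $I\subseteq B$ is independent exactly when $S\cup I$ is $\LL$-free. Write $\MIS(G)$ for the number of maximal independent sets of a graph $G$.

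\begin{lemma}[cf.~\cite{HT1}]\label{link}
Let $(S,B)$ be admissible. If $A$ is a maximal $\LL$-free subset of $[n]$ with $S\subseteq A\subseteq S\cup B$, then $A\cap B$ is a maximal independent set of $L_S[B]$. Moreover, $f_{\max}(n,\LL)\geq\MIS(L_S[B])$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $I$ be a maximal independent set and extend $S\cup I$ to a maximal $\LL$-free set $A$. Then $A\cap B=I$, so different sets $I$ give different sets $A$.
\end{proof}

\begin{thm}\label{mis}
Let $G$ be a graph on $m$ vertices. Then $\MIS(G)\leq3^{m/3}$ \textup{(Moon and Moser~\cite{MM})}. If $G$ is triangle-free, then $\MIS(G)\leq2^{m/2}$ \textup{(Hujter and Tuza~\cite{HuT})}.
\end{thm}

Loops are harmless here, since looped vertices can be deleted. We also need the method of Kleitman and Winston~\cite{KW}, in the following form.

\begin{lemma}\label{kw}
Let $G$ be a loopless graph on at most $n$ vertices. There is a family of $2^{o(n)}$ vertex sets, each inducing a graph of maximum degree less than $\log n$, such that every independent set of $G$ lies in one of them.
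\end{lemma}

\begin{proof}
Order the vertices and let $I$ be independent. Start with $Q=\emptyset$ and $V=V(G)$. While $G[V]$ has a vertex of degree at least $\log n$, remove the first such vertex $v$ from $V$; if $v\in I$, also add $v$ to $Q$ and remove its neighbours from $V$. At the end $I\subseteq Q\cup V$, and $G[Q\cup V]$ has maximum degree less than $\log n$. The final set $Q$ determines the whole process, and $|Q|\leq n/\log n$.
\end{proof}

\subsection{The main lemmas for Theorem~\ref{upper}}
Say that a set $K$ \emph{controls} $F\subseteq[n]$ if every solution in $F$ has at most one coordinate outside $K$. The following observation is implicit in the proof of (\ref{old}) in~\cite{HT2}.

\begin{lemma}\label{control}
If $K$ controls $F$, then distinct maximal $\LL$-free subsets of $[n]$ contained in $F$ have distinct intersections with $K$.
\end{lemma}

\begin{proof}
Let $A,A'\subseteq F$ be maximal with $A\cap K=A'\cap K$. Any solution in $A\cup A'$ lies in $A$ or in $A'$. So $A\cup A'$ is $\LL$-free, and $A=A'$.
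\end{proof}

In~\cite{HT2}, the number of small elements in an $\LL$-free set is bounded by pairing up the solutions that use one fixed value of $z$. We gain more by using two nearby values.

\begin{lemma}\label{two}
Let $a>b\geq2$ be coprime, and let $\theta,\theta'$ be positive integers with $0<\theta-\theta'<b^2$. Suppose that $B\subseteq\mathbb N$ and that $ax+by\notin\{\theta,\theta'\}$ for all $x,y\in B$. Then
\[|B\cap[1,\theta/b]|\leq\Big(1-\frac1a\Big)\frac\theta b+O_{a,b}(1).\]
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the sets of pairs $(x,y)$ of positive integers with $ax+by=\theta$ and $ax+by=\theta'$ respectively. Each has $\theta/(ab)+O(1)$ members. Let $Z$ be the set of integers in $[1,\theta/b]$ that are not in $B$. Every pair in $E\cup E'$ has a coordinate in $Z$, and we must show that $|Z|\geq\theta/(ab)-O(1)$.

If neither $a$ nor $b$ divides $\theta-\theta'$, then each integer is the first coordinate of at most one pair in $E\cup E'$, and the second coordinate of at most one. Hence $2|Z|\geq|E|+|E'|$, as required.

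Suppose next that $\theta-\theta'=be$ for an integer $e$, so that $0<e<b<a$. For all but $O(1)$ pairs $(x,y)\in E$ we have $(x,y-e)\in E'$. All first coordinates lie in a single residue class modulo $b$, and at least one of $y,y-e$ lies outside this class. Choose such a number as the partner of $x$. Different values of $x$ receive different partners, because the second coordinates in $E$ are congruent modulo $a$ and $0<e<a$. We obtain $\theta/(ab)-O(1)$ disjoint pairs, each meeting $Z$.

Finally, suppose that $\theta-\theta'=ae$. Again $0<e<b<a$, and the previous argument applies with the two coordinates, and $a$ and $b$, interchanged.
\end{proof}

\section{The number of maximal solution-free sets for $px+qy=rz$}\label{three}

By Lemma~\ref{cont}, to prove Theorem~\ref{upper} it suffices to fix an admissible pair $(S,B)$ with $|S|=o(n)$ and show that $S\cup B$ contains at most $2^{Drn/q+o(n)}$ maximal $\LL$-free subsets of $[n]$. Since $\gcd(t,r)=1$, every solution $(x,y,z)$ has $t\mid z$.

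\begin{proof}[Proof of Theorem~\ref{upper} when $q\nmid p$]
Here $a>b\geq2$. Put
\[N:=rn/t,\qquad T:=\{rz/t:z\in B,\ t\mid z\},\qquad\theta_0:=bN/(a+b).\]
As $B$ is $\LL$-free, $ax+by\notin T$ for all $x,y\in B$. For $\theta_0\leq\theta\leq N$ consider the set
\[K:=S\cup(B\cap[1,\theta/b])\cup\{z\in B:t\mid z,\ rz/t>\theta\}.\]
Let $(x,y,z)$ be a solution in $S\cup B$. Then $\min\{x,y\}\leq N/(a+b)\leq\theta/b$, so at least one of $x,y$ lies in $K$. If $z\notin K$, then $ax+by\leq\theta$, so both do. Thus $K$ controls $S\cup B$. By Lemma~\ref{control}, it is enough to find $\theta\in[\theta_0,N]$ with
\begin{equation}\label{goal}
\Phi(\theta):=|B\cap[1,\theta/b]|+|T\cap(\theta,N]|\leq\Big(1-\frac1a\Big)\frac Nb+O(1).
\end{equation}

Let $T':=T\cap(\theta_0,N]$. Suppose first that there are $\theta,\theta'\in T'$ with $0<\theta-\theta'<b^2$, and choose them with $\theta$ as large as possible. The elements of $T$ above $\theta$ are then at least $b^2$ apart. By Lemma~\ref{two},
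\[\Phi(\theta)\leq\Big(1-\frac1a\Big)\frac\theta b+\frac{N-\theta}{b^2}+O(1),\]
and (\ref{goal}) follows because $1/b\leq1-1/a$.

We may therefore assume that the elements of $T'$ are at least $b^2$ apart. Let $m$ be the number of integers in $[1,N/(a+b)]$ that are not in $B$. Then
\begin{equation}\label{sparse}
\Phi(\theta_0)\leq\frac N{a+b}-m+\frac{aN}{(a+b)b^2}+O(1)=\Big(1-\frac{a(b-1)}{b(a+b)}\Big)\frac Nb-m+O(1).
\end{equation}
If $a\geq4$, then $a^2(b-1)\geq2ab>b(a+b)$, and so (\ref{sparse}) gives (\ref{goal}).

This leaves $(a,b)=(3,2)$, where $\theta_0=2N/5$ and the target is $N/3+O(1)$. Now (\ref{sparse}) reads $\Phi(\theta_0)\leq7N/20-m+O(1)$, so we may assume that $m\leq N/60$. If the elements of $T'$ are at least $5$ apart, then $\Phi(\theta_0)\leq N/5+3N/25+O(1)$, which suffices. Otherwise take the largest $\theta$ with $\theta,\theta-4\in T'$. At least $\theta/10-m-O(1)$ elements $x\in B$ satisfy $x\leq\theta/5$ and $x\equiv\theta\pmod2$. For each of them, neither $y:=(\theta-3x)/2$ nor $y-2$ lies in $B$. These excluded numbers are all distinct, since the values of $y$ are congruent modulo $3$. Hence
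\[\Phi(\theta)\leq\frac\theta2-2\Big(\frac\theta{10}-m\Big)+\frac{N-\theta}5+O(1)\leq\frac{3N}{10}+2m+O(1)\leq\frac N3+O(1).\qedhere\]
\end{proof}

When $q$ divides $p$, we also exploit the fact that not every subset of the controlling set can occur.

\begin{proof}[Proof of Theorem~\ref{upper} when $q\mid p$]
Here $p=aq$ with $a\geq2$. At the cost of a factor $n$, we need only count the maximal $\LL$-free sets $A\subseteq S\cup B$ with a given least element $s$. They lie in $F:=(S\cup B)\cap[s,n]$. Put $N:=rn/q-(a+1)s$, and for multiples $z$ of $q$ put $\tau(z):=rz/q-(a+1)s$. For a set $Z$, write $\tau(Z)$ for the image of its multiples of $q$. The equation becomes
\[a(x-s)+(y-s)=\tau(z),\]
where $\tau(z)\leq N$. If $N<0$, then $F$ is $\LL$-free and there is at most one set $A$. So assume $N\geq0$.

Let $W:=\{w-s:w\in B,\ w\geq s\}$ and $T:=\tau(B)$. Then $ax+y\notin T$ for all $x,y\in W$. For $0\leq i<a$, let $J_i$ be the set of integers in $(N/a,N]$ congruent to $i$ modulo $a$, so that
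\[|J_i|=\ell+O(1),\qquad\text{where }\ell:=(a-1)N/a^2.\]
Let $M_i$ be the largest positive element of $T$ congruent to $i$ modulo $a$, or $0$ if there is none. Define
\[X:=W\cap[0,N/a],\qquad Y_i:=W\cap J_i\cap[0,M_i].\]
Consider a solution $(x,y,z)$ in $F$. Then $x\in S\cup(s+X)$. If $y\notin S\cup(s+X)$ and $z\notin S$, then for some $i$ we have both $y-s\in Y_i$ and $\tau(z)\in J_i$. So Lemma~\ref{control} shows that $A$ is determined by each of the following two records:
\begin{enumerate}[(a)]
\item the intersection of $A-s$ with $X\cup Y_0\cup\dots\cup Y_{a-1}$;
\item the intersection of $A-s$ with $X\cup Y_1\cup\dots\cup Y_{a-1}$, together with $\tau(A)\cap J_0$.
\end{enumerate}

Fix $i$. The pairs $\{x,M_i-ax\}$ with $0\leq x<M_i/(a+1)$ are disjoint and lie in $[0,N/a]\cup(J_i\cap[0,M_i])$. None of them is contained in $W$. Therefore
\begin{equation}\label{pairs}
|X|+|Y_i|\leq\frac Na+\frac{\max\{M_i-N/a,0\}}a-\frac{M_i}{a+1}+O(1).
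\end{equation}
For $M_i\geq N/a$ the right-hand side increases with $M_i$, so
\begin{equation}\label{first}
|X|+|Y_i|\leq\ell+\frac N{a(a+1)}+O(1)\qquad\text{if }M_i\geq N/a.
\end{equation}
In particular, (\ref{pairs}) and (\ref{first}) give $|X|+|Y_i|\leq N/a+O(1)$ whatever the value of $M_i$.

If $M_1\leq N/a$, then $Y_1=\emptyset$. The set in (a) then has at most $N/a+(a-2)\ell+O(1)\leq(1-1/a)N+O(1)$ elements, and we are done.

Now suppose that $M_1>N/a$. Let $X':=X\cap[0,N/a^2]$ and $m:=(M_1-N/a)/a\leq\ell$. For $0\leq x<\min\{N/a^2,m\}$ the number $M_1-ax$ lies in $J_1$. Using just these pairs, we find that
\begin{equation}\label{second}
|X'|+|Y_1|\leq N/a^2+m-\min\{N/a^2,m\}+O(1)\leq\ell+O(1).
\end{equation}
We count the possible records (b). For each $x\in X\setminus X'$ we have $ax\in J_0$. As $s\in A$, we cannot have both $x\in A-s$ and $ax\in\tau(A)$. Each such $x$ therefore saves a factor of $3/4$. With $\lambda:=\log_2(3/2)$, the base-$2$ logarithm of the number of records is at most
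\begin{align*}
&(a-1)\ell+|X|+|Y_1|-(1-\lambda)|X\setminus X'|+O(1)\\
&\qquad=(a-1)\ell+\lambda(|X|+|Y_1|)+(1-\lambda)(|X'|+|Y_1|)+O(1).
\end{align*}
By (\ref{first}) and (\ref{second}), this is at most $a\ell+\lambda N/(a(a+1))+O(1)=DN+O(1)$. Since $N\leq rn/q$, the proof is complete.
\end{proof}

For the lower bounds we follow~\cite{HT1,HT2} in using the link graph of a single element.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $n$ be large and $S:=\{1\}$.

(i) We have $p=aq$ with $2\leq a\leq q-1$. Let $B$ be the set of integers in $(n/(p+q),n]$, so $(S,B)$ is admissible. Let $Y$ and $X\subseteq Y$ consist of the elements of $B$ that are at most $(n-p)/q$ and at most $(n-q)/p$ respectively. The edges of $L_S[B]$ are the pairs $\{y,qy+p\}$ with $y\in Y$ and the pairs $\{x,px+q\}$ with $x\in X$. The larger end of each edge exceeds $n/(a+1)\geq n/q$, so it is not in $Y$.

For $x\in X$ we have $px+q=qy+p$ precisely when $y=a(x-1)+1$. This $y$ lies in $Y\setminus X$, because $a/(a+1)>1/a$. So, apart from isolated vertices, $L_S[B]$ is the disjoint union of $|X|$ paths with consecutive vertices $qx+p,\,x,\,px+q,\,y$, and of $|Y|-2|X|$ single edges. A path on four vertices has three maximal independent sets. Also
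\[|X|=\frac1{a(a+1)}\cdot\frac nq+O(1),\qquad|Y|=\frac a{a+1}\cdot\frac nq+O(1).\]
By Lemma~\ref{link}, $f_{\max}(n,\LL)\geq3^{|X|}2^{|Y|-2|X|}=2^{Dn/q+O(1)}$. Theorem~\ref{upper} gives the matching upper bound.

(ii) By the proof of (i), we may assume that $q\nmid p$ or $p\geq q^2$. Form $Y$ from the integers in $(n/q^2,(n-p)/q]$ by deleting those that are at most $n/p$ and congruent to $1$ modulo $b$. Let $Z:=\{p+qy:y\in Y\}$, whose elements exceed $n/q$, and let $B:=Y\cup Z$.

Consider a solution $(x,y,z)$ in $S\cup B$. As $p+q\notin B$, one of $x,y$ lies in $B$. Thus $z>n/q$, and so $z=p+qy'$ for some $y'\in Y$. Then $a(x-1)=b(y'-y)$, which gives $x\equiv1\pmod b$. Since also $x\leq n/p$, we must have $x=1$ and $y=y'$. Hence $(S,B)$ is admissible and $L_S[B]$ is a matching with $|Y|$ edges. By Lemma~\ref{link}, $f_{\max}(n,\LL)\geq2^{|Y|}$.

At most $n/(pb)+1=n/(aq)+1$ integers were deleted in forming $Y$, and none were deleted if $p\geq q^2$. So in both of our cases $|Y|\geq(D-1/q)n/q-O(1)$.
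\end{proof}

\section{The number of maximal solution-free sets for general equations}\label{gen}

In~\cite{BLST}, a structure theorem for sum-free sets is used to reduce to link graphs that are nearly triangle-free. For a general equation we have no such theorem, and Lemma~\ref{reg} takes its place. Where the local density exceeds $1/2$, there turn out to be few triangles. Elsewhere there are so few vertices that we can afford to count all their subsets.

\begin{proof}[Proof of Theorem~\ref{general}]
Write $\mu:=\mu_\LL(n)$ and $\mu^*:=\mu^*_\LL(n)$, and let $U$ be the set of the $\mu^*$ elements of $[n]$ that lie in no solution. By Lemmas~\ref{cont} and~\ref{link}, it suffices to bound $\MIS(L_S[B])$ for an admissible pair $(S,B)$. Moving all of $U$ into $B$ preserves admissibility and only adds isolated vertices to the link graph, so assume $U\subseteq B$. Let $G$ be obtained from $L_S[B]$ by deleting the looped vertices. Since $B$ is $\LL$-free, $G-U$ has at most $\mu-\mu^*$ vertices. Theorem~\ref{mis} now gives (i).

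For (ii), fix $\eps>0$ and take $\delta$ from Lemma~\ref{reg}. A maximal independent set of $G$ that lies in a set $X$ is also maximal in $G[X]$. So by Lemma~\ref{kw}, it suffices to prove that
\begin{equation}\label{aim}
\MIS(G[X])\leq2^{(\mu-\mu^*+\eps n)/2+o(n)}
\end{equation}
whenever $G[X]$ has maximum degree less than $\log n$. We may assume that $U\subseteq X$.

As $X$ is $\LL$-free, Lemma~\ref{reg}(i) with $J=[k]$ shows that $R(X)$ is $\LL$-free. Hence $|R(X)|\leq\mu$. Put $X':=X\setminus U$ and $H:=H(X)\setminus U$. By Lemma~\ref{reg}(iii),
\begin{equation}\label{weight}
2|X'|-|H|\leq2|X|-|H(X)|-|U|\leq\mu-\mu^*+\eps n.
\end{equation}

We claim that $G[H]$ has $o(n)$ triangles. A \emph{label} is a triple $(i,j,\sigma)$, where $i,j\in[k]$ are distinct and $\sigma=c_0-\sum_{l\in[k]\setminus\{i,j\}}c_ls_l$ for some $s_l\in S$. An ordered pair $(v,v')\in X^2$ \emph{carries} this label if $c_iv+c_jv'=\sigma$. Since looped vertices were deleted, a pair carries some label if and only if it is a pair of adjacent vertices. There are at most $n\log n$ such pairs, and each carries at most $k^2$ labels. Call a label \emph{popular} if at least $\delta n$ pairs carry it. Then at most $k^2\delta^{-1}\log n$ labels are popular. By Lemma~\ref{reg}(ii), every label carried by a pair in $H^2$ is popular.

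So the vertices of a triangle $w_1w_2w_3$ in $G[H]$ satisfy
\[c_{i_1}w_1+c_{j_1}w_2=\sigma_1,\qquad c_{i_2}w_2+c_{j_2}w_3=\sigma_2,\qquad c_{i_3}w_3+c_{j_3}w_1=\sigma_3\]
for three popular labels. The determinant of this system is $c_{i_1}c_{i_2}c_{i_3}+c_{j_1}c_{j_2}c_{j_3}$, which is non-zero because $\LL$ is not resonant. Thus the three labels determine the triangle. It follows that $G[H]$ has $O_\eps(\log^3n)$ triangles, proving the claim.

Delete one vertex from each triangle to obtain $H'\subseteq H$ such that $G[H']$ is triangle-free. Let $I$ be a maximal independent set of $G[X']$. There are at most $2^{|X'\setminus H'|}$ choices for $I\setminus H'$. Given this set, $I\cap H'$ is a maximal independent set in the graph induced by those vertices of $H'$ that have no neighbour in $I\setminus H'$. By Theorem~\ref{mis},
\[\MIS(G[X])=\MIS(G[X'])\leq2^{|X'\setminus H'|+|H'|/2}=2^{|X'|-|H|/2+o(n)}.\]
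Together with (\ref{weight}), this gives (\ref{aim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
The products of three coefficients are $q^3$, $-q^2r$, $qr^2$ and $-r^3$. Their absolute values are distinct, so $\LL$ is not resonant. Hegarty~\cite{H} showed that $\mu_\LL(n)=\lceil(q-1)n/q\rceil$ for these equations; see also~\cite[Theorem 2(i)]{HT2}. An integer that exceeds $rn/q$ and is not divisible by $q$ lies in no solution in $[n]$. Hence $\mu_\LL(n)-\mu_\LL^*(n)\leq r(q-1)n/q^2+O(1)$, and Theorem~\ref{general}(ii) gives the upper bound.

The lower bound is~\cite[Proposition 17]{HT2}, and we recall the construction. Let $M$ be the largest multiple of $q^2$ in $[n]$, and let $B$ consist of the positive integers below $rM/q$ that are not divisible by $q$. Then $(\{M\},B)$ is admissible, and its link graph joins $x$ to $rM/q-x$. Apart from at most one looped vertex, this graph is a matching with $r(q-1)n/(2q^2)-O(1)$ edges. Now apply Lemma~\ref{link}.
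\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Every solution has $3\mid x$, so the non-multiples of $3$ form an $\LL$-free set of size $2n/3+O(1)$. Suppose that an $\LL$-free set $A$ contains a multiple $x$ of $3$. Then no two elements of $A$ differ by $e:=2x/3\leq2n/3$. If $e\leq n/2$, then $[n]$ splits into progressions of difference $e$ and length at least $2$, and $A$ contains at most two thirds of each. If $e>n/2$, then $[n]$ contains $n-e\geq n/3$ disjoint pairs with difference $e$. Either way $|A|\leq2n/3$. So $\mu_\LL(n)=2n/3+O(1)$, and Theorem~\ref{general}(i) gives the upper bound.

For the lower bound, let $m$ be the largest multiple of $6$ with $3m\leq n$. Put $S:=\{3m/2,3m\}$, and let $B$ be the set of non-multiples of $3$ in $[3m]$. A solution in $S\cup B$ has $x\in S$ and $z-y\in\{m,2m\}$. Then $y\equiv z\pmod3$ and $y,z$ cannot both lie in $S$, so both lie in $B$. Hence $(S,B)$ is admissible, and $L_S[B]$ consists of $2m/3$ disjoint triangles $\{y,y+m,y+2m\}$. By Lemma~\ref{link}, $f_{\max}(n,\LL)\geq3^{2m/3}=3^{2n/9-O(1)}$.
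\end{proof}

Our last result extends~\cite[Theorem 4]{HT2}, which is the case $m=2$. For general $m$, the upper bound in~\cite[Theorem 16]{HT2} has exponent $(1-1/m)n/q+o(n)$.

\begin{prop}
Let $\LL$ be $q(x_1+\dots+x_m)=z$, where $q,m\geq2$. Then $f_{\max}(n,\LL)=2^{n/(2q)+o(n)}$.
\end{prop}

\begin{proof}
Let $B$ be the set of integers in $(n/(2q),n]$. Then $(\{1\},B)$ is admissible. For large $n$ its link graph is a matching formed by the $n/(2q)-O(1)$ pairs $\{x,q(x+m-1)\}$. Lemma~\ref{link} gives the lower bound.

For the upper bound, fix a pair $(S,B)$ from Lemma~\ref{cont} and an element $s\in S\cup B$. We count the maximal $\LL$-free sets in $S\cup B$ with least element $s$. They lie in $F:=(S\cup B)\cap[s,n]$. Write the equation as $\sum_i(x_i-s)=z/q-ms$. Let $M$ be the largest positive value of $z/q-ms$ over multiples $z\in B$ of $q$, or $0$ if there is none. Put
\[W:=\{w-s:w\in B,\ w\geq s\},\qquad\theta:=\max\{M,n/(2q)\}.\]
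If $M>0$, then admissibility, applied with $x_3=\dots=x_m=s$, shows that $M\notin W+W$. As $M\leq n/q$, it follows in all cases that $|W\cap[0,\theta]|\leq n/(2q)+1$. In a solution in $F$, at most one of the terms $x_i-s$ exceeds $\theta$, and none does if $z\in B$. So $S\cup(s+(W\cap[0,\theta]))$ controls $F$, and Lemma~\ref{control} completes the proof.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{upper} is optimal among bounds of the form (\ref{old}) whose constant depends only on $p/q$, but we have not found the exponent for every individual triple $(p,q,r)$. For $r=1$ and $p>q\geq2$, Theorems~\ref{upper} and~\ref{lower} determine $n^{-1}\log_2f_{\max}(n,\LL)$ to within $1/q^2+o(1)$. The remaining gap comes from the integers below $n/q^2$, whose neighbours in the link graph may themselves be small enough to act as $x$ or $y$. For larger $r$, Theorem~\ref{general} can give a better bound than Theorem~\ref{upper}.

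The equation in Proposition~\ref{sharp} is resonant for the simplest reason: two of its coefficients sum to zero. We do not know whether other kinds of resonance matter.

\begin{ques}
Does the bound in Theorem~\ref{general}(ii) hold whenever $c_i+c_j\neq0$ for all $i,j\in[k]$?
\end{ques}

\end{document}
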